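\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Td}{\mathbb T^d}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}

\title{Sampling numbers for intersections of Lipschitz classes:\\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Kolomoitsev's theorem on the linear and
nonlinear sampling numbers in $L_p(\Td)$ of a class defined by one
Lipschitz condition in $L_p$ and another in $L_q$, $1\le p<q\le\infty$.
We show that both numbers are equivalent to one explicit dyadic series,
truncated at $1$. The terms of this series bound the errors made on the
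dyadic blocks of a function by sampling on a uniform grid. They are also
the coefficients of a function in the class that vanishes at any given
nodes. The power rate, the logarithmic factor and the failure of
convergence are then obtained by summing the series. Averaged moduli of
smoothness and results on scattered nodes are not needed.
\end{abstract}

\section{Introduction}

A basic question of approximation theory is how accurately a function can
be reconstructed from $N$ of its values. For a class
$\F\subset C(\Td)$ and errors measured in $L_p$, the best possible
accuracy is the sampling number
\[
g_N(\F,L_p)=\inf_{x_1,\ldots,x_N\in\Td}\ \inf_{\Phi:\mathbb C^N\to L_p}\
\sup_{f\in\F}\|f-\Phi(f(x_1),\ldots,f(x_N))\|_p .
\]
If only linear maps $\Phi$ are admitted, we write $g_N^{\rm lin}(\F,L_p)$.

For Besov classes with smoothness $\alpha>d/p$ in $L_p$, both quantities
have order $N^{-\alpha/d}$; see \cite{NT06,V07}. In Hilbert spaces of
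borderline smoothness, additional logarithmic factors arise from tail sums
of approximation numbers \cite{HKNV22,KV23}. For $\alpha<d/p$,
smoothness in $L_p$ gives no control of point values, and some further
assumption is required.

Kolomoitsev \cite{K26} recently studied the effect of a second smoothness
condition in a stronger metric. Given $1\le p<q\le\infty$, $\alpha>0$,
$\beta\ge0$ and integers $r>\alpha$, $s>\beta$, his class
$\F_{p,q}^{\alpha,\beta}$ consists of all $f\in C(\Td)$ with
\begin{equation}\label{eq:class}
\|f\|_\infty\le1,\qquad
\omega_r(f,t)_p\le t^\alpha,\qquad
\omega_s(f,t)_q\le t^\beta\qquad(0<t\le1).
\end{equation}
With the exponent
\begin{equation}\label{eq:rho}
\rho=\frac{\beta d/p-\alpha d/q}{\beta-\alpha+d/p-d/q},
\end{equation}
his main result \cite[Theorem~6.1]{K26} reads
\begin{equation}\label{eq:main}
g_N(\F_{p,q}^{\alpha,\beta},L_p)\asymp
g_N^{\rm lin}(\F_{p,q}^{\alpha,\beta},L_p)\asymp
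\begin{cases}
N^{-\rho/d},& d/q<\beta<\alpha<d/p,\\[1mm]
N^{-1/p}\log(N+1),& d/q<\beta<\alpha=d/p,\\[1mm]
1,& d/q=\beta<\alpha\le d/p.
\end{cases}
\end{equation}
The proof in \cite{K26} is the only one known to us. Its upper bounds pass
through averaged moduli of smoothness, a semi-discrete modulus and
quadrature formulas on scattered nodes. Its lower bounds use a different
test function in each of the three cases.

The purpose of this paper is to prove \eqref{eq:main} directly, with one
argument for all cases. For integers $j\ge J\ge0$, put
\begin{equation}\label{eq:series}
a_j=a_{j,J}=\min\bigl\{2^{(j-J)d/p-j\alpha},\ 2^{(j-J)d/q-j\beta}\bigr\},
\qquad
S_J=\sum_{j\ge J}a_j\in(0,\infty].
\end{equation}
Theorem~\ref{thm:main} states that, for all $\alpha>0$ and $\beta\ge0$,
\[
g_N(\F_{p,q}^{\alpha,\beta},L_p)\asymp
g_N^{\rm lin}(\F_{p,q}^{\alpha,\beta},L_p)\asymp\min\{1,S_J\},
\qquad 2^{Jd}\le N<2^{(J+1)d}.
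\]
For the upper bound, we show that sampling on the grid of step $2^{-J}$
produces an error $O(a_j)$ on the $j$th dyadic block of $f$. For the lower
bound, we normalize the sum $\sum_ja_j(1-H_j)$, where $H_j$ is a smooth
cut-off at distance about $2^{-j}$ from the nodes. The three lines of
\eqref{eq:main} correspond to a sequence $(a_j)$ that has a single peak,
has a plateau of length about $\log N$, or does not tend to zero.

The tools we use are known. The sampling operator with the de la
Vall\'ee Poussin kernel, the estimate in Lemma~\ref{lem:sampling} and its
application to dyadic blocks are classical for a single metric; see
Temlyakov \cite{T85,T18}, and \cite{KS20,KP21} for more general operators.
From \cite{K26} we take the idea of estimating lower frequencies in $L_p$
and higher frequencies in $L_q$, which is akin to Bourgain's interpolation
argument \cite{B85}. The cut-offs $H_j$ also come from \cite{K26}, where
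they are used singly or summed with equal coefficients. Multilevel test
functions have a longer history in numerical integration; see, e.g.,
\cite{DU15}. Our contribution is to apply the two metrics to the sampling
error itself, and to observe that the resulting bounds $a_j$ can serve as
the coefficients of the test function. The two estimates then match
without any choice of parameters.

Section~2 collects the facts on trigonometric polynomials that we need.
The upper estimate is proved in Section~3 and the lower estimate in
Section~4. In Section~5 we combine them, sum the series and compare the
argument with that of \cite{K26}.

\section{Preliminaries}

The constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on
$d,p,q,\alpha,\beta,r,s$. The torus $\Td=\Rd/\mathbb Z^d$ has measure one,
so $\|f\|_u$ is non-decreasing in $u$. We write $|x|$ for the maximum norm
of a vector and $|U|$ for the measure of a set, and we put $1/\infty=0$.
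The moduli in \eqref{eq:class} are
\[
\omega_m(f,t)_u=\sup_{|h|\le t}\|\Delta_h^mf\|_u,
\qquad \Delta_hf=f(\cdot+h)-f .
\]
To treat the two smoothness conditions together, set
\[
\F=\F_{p,q}^{\alpha,\beta},\qquad \Pi=\{(p,\alpha,r),\,(q,\beta,s)\}.
\]
Thus every $f\in\F$ satisfies $\omega_m(f,t)_u\le t^\sigma$ for
$(u,\sigma,m)\in\Pi$ and $0<t\le1$, and $a_j$ is the minimum of
$2^{(j-J)d/u-j\sigma}$ over $\Pi$.

The degree of a trigonometric polynomial is the largest $|k|$ in its
spectrum. We use two textbook results without proof.
\begin{itemize}
\item[$(a)$] \emph{Jackson's theorem} \cite[\S5.3]{Ti63}. Let
$1\le u\le\infty$, $m,n\in\N$ and $f\in C(\Td)$. Then some trigonometric
polynomial $T$ of degree at most $n$ satisfies
$\|f-T\|_u\le C\omega_m(f,1/n)_u$, with $C$ independent of $f$ and $n$.
\item[$(b)$] \emph{The Riesz--Thorin theorem} \cite[Theorem~1.1.1]{BL76}.
A linear operator with norm at most $C_1$ on $L_1$ and at most $C_\infty$
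on $L_\infty$ has norm at most $C_1^{1/u}C_\infty^{1-1/u}$ on $L_u$,
$1\le u\le\infty$, the spaces being complex.
\end{itemize}

\subsection{Trigonometric polynomials on uniform grids}

For $j\ge2$, let $\mathcal P_j$ be the space of trigonometric polynomials
of degree at most $2^{j-2}$, and let
$\Gamma_j=2^{-j}\mathbb Z^d/\mathbb Z^d$. These grids are nested, and
$\Gamma_j$ has $2^{jd}$ points. Testing on exponentials shows that
\begin{equation}\label{eq:grid}
2^{-jd}\sum_{x\in\Gamma_j}T(x)=\int_{\Td}T
\qquad\text{if }\deg T<2^j .
\end{equation}
Let $F_n(t)=\sum_{|k|<n}(1-|k|/n)e^{2\pi ikt}\ge0$ be the Fej\'er kernel.
The de la Vall\'ee Poussin kernel
\[
K_j(x)=\prod_{\ell=1}^d\bigl(2F_{2n}(x_\ell)-F_n(x_\ell)\bigr),
\qquad n=2^{j-2},
\]
is even, belongs to $\mathcal P_{j+1}$, and has Fourier coefficients equal
to $1$ for $|k|\le 2^{j-2}$. Its absolute value is at most
$\prod_\ell(2F_{2n}+F_n)(x_\ell)$, a polynomial in $\mathcal P_{j+1}$ with
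integral $3^d$. Applying \eqref{eq:grid} to the translates of this
majorant, we get
\begin{equation}\label{eq:kernel}
\|K_j\|_1\le3^d,\qquad
2^{-jd}\sum_{x\in\Gamma_j}|K_j(x-y)|\le3^d\quad(y\in\Td).
\end{equation}
Define
\[
V_jf=K_j*f,\qquad
G_jf(z)=2^{-jd}\sum_{x\in\Gamma_j}f(x)K_j(z-x).
\]
For $T\in\mathcal P_j$, the polynomial $x\mapsto T(x)K_j(z-x)$ has degree
less than $2^j$. Hence \eqref{eq:grid} gives
\begin{equation}\label{eq:reproduction}
G_jT=V_jT=T,\qquad T\in\mathcal P_j .
\end{equation}
The next lemma describes the effect of sampling on too coarse a grid.

\begin{lemma}\label{lem:sampling}
Let $j\ge J\ge2$, $1\le u\le\infty$ and $T\in\mathcal P_j$. Then
\[
\|G_JT\|_u\le9^d\,2^{(j-J)d/u}\|T\|_u .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:kernel}, $\|G_JV_jg\|_\infty\le9^d\|g\|_\infty$. By
\eqref{eq:kernel} and the inclusion $\Gamma_J\subset\Gamma_j$,
\[
\|G_JV_jg\|_1
\le\frac{3^d}{2^{Jd}}\sum_{x\in\Gamma_J}|V_jg(x)|
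\le\frac{3^d}{2^{Jd}}\int_{\Td}|g(y)|\sum_{x\in\Gamma_j}|K_j(x-y)|\,dy
\le9^d\,2^{(j-J)d}\|g\|_1 .
\]
Now apply $(b)$ to $G_JV_j$ and use $V_jT=T$.
\end{proof}

\subsection{Dyadic blocks}

The operator $I-V_j$ vanishes on $\mathcal P_j$ and has norm at most
$1+3^d$ on every $L_u$. Therefore $(a)$ gives
$\|f-V_jf\|_u\lesssim\omega_m(f,2^{2-j})_u$. In particular, $V_jf\to f$
uniformly for continuous $f$. For $J\ge3$ we thus have the uniformly
convergent expansion
\begin{equation}\label{eq:expansion}
f=V_{J-1}f+\sum_{j>J}T_j,\qquad T_j=V_{j-1}f-V_{j-2}f\in\mathcal P_j,
\end{equation}
in which $V_{J-1}f\in\mathcal P_J$. If $f\in\F$, the same estimate yields
\begin{equation}\label{eq:blocks}
\|T_j\|_u\le\|f-V_{j-1}f\|_u+\|f-V_{j-2}f\|_u\lesssim2^{-j\sigma},
\qquad(u,\sigma,m)\in\Pi .
\end{equation}

\section{A mixed-integrability estimate for the sampling error}

We estimate each dyadic block in whichever of the two metrics gives the
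smaller bound.

\begin{proposition}\label{prop:upper}
Let $J\ge3$ and $f\in\F$. Then $\|f-G_Jf\|_p\lesssim S_J$.
\end{proposition}

\begin{proof}
The operator $I-G_J$ is continuous on $C(\Td)$, and it annihilates
$V_{J-1}f$ by \eqref{eq:reproduction}. Hence \eqref{eq:expansion} gives
\[
\|f-G_Jf\|_p\le\sum_{j>J}\|T_j-G_JT_j\|_p .
\]
Both triples $(u,\sigma,m)\in\Pi$ have $u\ge p$. For each of them,
Lemma~\ref{lem:sampling} and \eqref{eq:blocks} imply
\[
\|T_j-G_JT_j\|_p\le\|T_j\|_u+\|G_JT_j\|_u\lesssim2^{(j-J)d/u-j\sigma}.
\]
The smaller of the two right-hand sides is $a_j$.
\end{proof}

\section{Localized functions and the lower estimate}

We now use the numbers $a_j$ as coefficients.

\begin{proposition}\label{prop:lower}
Let $J\ge0$, and let $X\subset\Td$ be a nonempty set of at most
$2^{(J+1)d}$ points. Then there is a non-negative $f_X\in\F$ such that
\[
f_X=0\ \text{ on }X,\qquad \int_{\Td}f_X\gtrsim\min\{1,S_J\}.
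\]
\end{proposition}

\begin{proof}
For $j\ge J$, let $U_j\subset\Td$ be the union of the open cubes of side
$2^{-j-2}$ centered at the points of $X$. Then
$|U_j|\le\frac12\,2^{(J-j)d}$. Fix a smooth $\psi\ge0$ on $\Rd$ with
integral $1$ and support in $\{|y|<1/8\}$, and put
\[
H_j(x)=\int_{\Rd}\mathbf 1_{U_j}(x-y)\,2^{jd}\psi(2^jy)\,dy,
\]
where $\mathbf 1_{U_j}$ is regarded as a periodic function. Then $H_j$ is
smooth, and
\begin{equation}\label{eq:H}
0\le H_j\le1,\qquad H_j=1\ \text{ on }X,\qquad
\int_{\Td}H_j=|U_j|\le\frac12 .
\end{equation}
The norm of $\Delta_h^m\psi$ in $L_1(\Rd)$ is bounded both by $2^m$ and by
the norm of $(h\cdot\nabla)^m\psi$. Moving the differences onto $\psi$ and
using Minkowski's inequality, we obtain, for $(u,\sigma,m)\in\Pi$,
\begin{equation}\label{eq:H-difference}
a_j\|\Delta_h^mH_j\|_u
\le a_j|U_j|^{1/u}\,\|\Delta_{2^jh}^m\psi\|_{L_1(\Rd)}
\lesssim2^{-j\sigma}\min\{1,2^j|h|\}^m .
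\end{equation}
In the last step we used $a_j\le2^{(j-J)d/u-j\sigma}$.

Choose $M\ge J$ so that $S:=\sum_{j=J}^Ma_j\ge\frac12\min\{1,S_J\}$, and
set
\[
f=\frac1{1+S}\sum_{j=J}^Ma_j(1-H_j).
\]
By \eqref{eq:H}, this function vanishes on $X$, takes values in $[0,1]$,
and satisfies
\[
\int_{\Td}f\ge\frac{S}{2(1+S)}\ge\frac18\min\{1,S_J\}.
\]
Let $(u,\sigma,m)\in\Pi$ and $0<t\le1$. If $\sigma>0$, then
\eqref{eq:H-difference} and $m>\sigma$ give
\[
\omega_m(f,t)_u
\lesssim t^m\sum_{2^j\le1/t}2^{j(m-\sigma)}+\sum_{2^j>1/t}2^{-j\sigma}
\lesssim t^\sigma .
\]
If $\sigma=0$, the same conclusion follows from
$\omega_m(f,t)_u\le2^m\|f\|_\infty\le2^m$. Hence $f_X=cf$ belongs to $\F$
for some $c>0$ independent of $X$, $J$ and $M$.
\end{proof}

\section{Sampling numbers and their exact orders}

Combining the two propositions gives the main theorem. Its assertions
(i)--(iii) are those of \cite[Theorem~6.1]{K26}.

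\begin{theorem}\label{thm:main}
Let $1\le p<q\le\infty$, $\alpha>0$, $\beta\ge0$, and let $r>\alpha$,
$s>\beta$ be integers. For $N\in\N$, define the integer $J$ by
$2^{Jd}\le N<2^{(J+1)d}$. Then
\begin{equation}\label{eq:general}
g_N(\F_{p,q}^{\alpha,\beta},L_p)\asymp
g_N^{\rm lin}(\F_{p,q}^{\alpha,\beta},L_p)\asymp\min\{1,S_J\}.
\end{equation}
In particular, both sampling numbers have the order
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item $N^{-\rho/d}$, if $d/q<\beta<\alpha<d/p$;
\item $N^{-1/p}\log(N+1)$, if $d/q<\beta<\alpha=d/p$;
\item $1$, if $d/q=\beta<\alpha\le d/p$.
\end{enumerate}
\end{theorem}

\begin{proof}
The zero algorithm gives $g_N\le g_N^{\rm lin}\le1$. This settles the upper
bound for $J\le2$, where $S_J\ge a_J\gtrsim1$. For $J\ge3$, the linear
operator $G_J$ uses $2^{Jd}\le N$ values, so
$g_N^{\rm lin}\lesssim S_J$ by Proposition~\ref{prop:upper}.

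For the lower bound, take any nodes $X=\{x_1,\ldots,x_N\}$ and any map
$\Phi$. The functions $\pm f_X\in\F$ from Proposition~\ref{prop:lower} both
have zero data, and
\[
\max_\pm\|\pm f_X-\Phi(0)\|_p\ge\|f_X\|_p\ge\int_{\Td}f_X
\gtrsim\min\{1,S_J\}.
\]
This proves \eqref{eq:general}.

It remains to sum the series. In cases (i)--(iii), the numbers
$A=d/p-\alpha$ and $B=\beta-d/q$ are non-negative, and
\[
a_j=\min\bigl\{2^{-Jd/p+jA},\ 2^{-Jd/q-jB}\bigr\}.
\]
If $B=0$, then $a_j\ge2^{-Jd/p}$ for all $j\ge J$. Thus $S_J=\infty$, which
gives (iii).

If $B>0$, the two exponents coincide at $j=\lambda J$, where
\[
\lambda=\frac{d/p-d/q}{A+B}=1+\frac{\alpha-\beta}{A+B}>1 .
\]
By \eqref{eq:rho}, $d/p-\lambda A=d/q+\lambda B=\rho$. Consequently,
\[
S_J=2^{-J\rho}\Bigl(\sum_{J\le j<\lambda J}2^{-(\lambda J-j)A}
+\sum_{j\ge\lambda J}2^{-(j-\lambda J)B}\Bigr).
\]
The second sum is $\asymp1$. If $A>0$, the first sum is bounded, so
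$S_J\asymp2^{-J\rho}\asymp N^{-\rho/d}$. If $A=0$, the first sum equals
$\lceil(\lambda-1)J\rceil$ and $\rho=d/p$, so
$S_J\asymp(J+1)2^{-Jd/p}\asymp N^{-1/p}\log(N+1)$. In both cases
$S_J\lesssim1$, and (i) and (ii) follow from \eqref{eq:general}.
\end{proof}

\begin{remark}
1) The lower bound uses only the integral of $f_X$. Hence
\eqref{eq:general} also holds for recovery in $L_v$, $1\le v\le p$. It
holds as well for the optimal error of numerical integration with $N$
nodes, where the upper bound is obtained by integrating $G_Jf$.

2) The proof of \eqref{eq:general} does not use that $\Pi$ has two
elements. It applies to any finite set $\Pi$ of triples $(u,\sigma,m)$
with $p\le u\le\infty$ and $0\le\sigma<m$, if $a_j$ is defined as the
minimum of $2^{(j-J)d/u-j\sigma}$ over $\Pi$.
\end{remark}

\subsection{Comparison with the original proof}

In \cite{K26}, the sampling error is bounded by a semi-discrete modulus
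(Theorem~5.2 there). This is bounded by an averaged modulus (Lemma~5.1),
which is in turn bounded by integrals of ordinary moduli (Theorem~3.1,
through Lemmas~2.1--2.3). The sampling operator is constructed separately
(Proposition~5.4). These steps rely on the realization formula for moduli
of smoothness and on the Marcinkiewicz--Zygmund and quadrature theorems of
Filbir and Mhaskar \cite{FM11}. Here all of them are replaced by
Section~2 and Proposition~\ref{prop:upper}, and $q=\infty$ is not a
separate case.

For the lower bounds, Proposition~\ref{prop:lower} replaces
Lemmas~4.1--4.3 of \cite{K26} and the three choices of amplitude, scale and
number of levels in the proof of Theorem~6.1 there.

The longer route of \cite{K26} also yields sharp estimates for the
averaged and semi-discrete moduli and for general operators on
quasi-uniform nodes. Those results are not needed for \eqref{eq:main}, and
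we have not reproved them.

\begin{thebibliography}{99}

\bibitem{BL76}
J.~Bergh and J.~L\"ofstr\"om,
\emph{Interpolation Spaces. An Introduction}, Springer, Berlin, 1976.

\bibitem{B85}
J.~Bourgain, Estimations de certaines fonctions maximales,
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 301 (1985), 499--502.

\bibitem{DU15}
Dinh D\~ung and T.~Ullrich, Lower bounds for the integration error for
multivariate functions with mixed smoothness and optimal Fibonacci
cubature for functions on the square,
\emph{Math. Nachr.} 288 (2015), 743--762.

\bibitem{FM11}
F.~Filbir and H.~N.~Mhaskar, Marcinkiewicz--Zygmund measures on manifolds,
\emph{J. Complexity} 27 (2011), 568--596.

\bibitem{HKNV22}
A.~Hinrichs, D.~Krieg, E.~Novak and J.~Vyb\'iral, Lower bounds for
integration and recovery in $L_2$,
\emph{J. Complexity} 72 (2022), 101662.

\bibitem{K26}
Yu.~Kolomoitsev, Sampling recovery for intersections of Lipschitz classes
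in the low-smoothness regime, arXiv:2611.17531 (2026).

\bibitem{KP21}
Yu.~Kolomoitsev and J.~Prestin, Approximation properties of periodic
multivariate quasi-interpolation operators, arXiv:2002.04247 (2020).

\bibitem{KS20}
Yu.~Kolomoitsev and M.~Skopina, Approximation by sampling-type operators
in $L_p$-spaces, arXiv:2001.08796 (2020).

\bibitem{KV23}
D.~Krieg and J.~Vyb\'iral, New lower bounds for the integration of
periodic functions, arXiv:2302.02639 (2023).

\bibitem{NT06}
E.~Novak and H.~Triebel, Function spaces in Lipschitz domains and optimal
rates of convergence for sampling,
\emph{Constr. Approx.} 23 (2006), 325--350.

\bibitem{T85}
V.~N.~Temlyakov, Approximate recovery of periodic functions of several
variables, \emph{Math. USSR-Sb.} 56 (1987), 249--261.

\bibitem{T18}
V.~N.~Temlyakov, \emph{Multivariate Approximation},
Cambridge University Press, Cambridge, 2018.

\bibitem{Ti63}
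A.~F.~Timan, \emph{Theory of Approximation of Functions of a Real
Variable}, Pergamon Press, Oxford, 1963.

\bibitem{V07}
J.~Vyb\'iral, Sampling numbers and function spaces,
\emph{J. Complexity} 23 (2007), 773--792.

\end{thebibliography}

\end{document}
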